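\documentclass[twocolumn,aps,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ps}{p_c^{\mathrm{site}}}
\newcommand{\pb}{p_c^{\mathrm{bond}}}

\begin{document}

\title{Percolation thresholds of jammed sphere packings: rigorous bounds and universality in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the site and bond percolation thresholds of jammed packings of identical spheres in $d$ dimensions, assuming neither periodicity nor a particular packing protocol. If every sphere is locally jammed with margin $\delta$, both thresholds are at most $1-\delta^2/100$, for $d=3$ and every other $d\ge2$. For large coordination number $z$ we determine both thresholds: $1/p_c=z-O(\Lambda)$, where $\Lambda$ bounds the fabric tensor of each sphere, provided that $\Lambda\le z^{1-\alpha}$ for a fixed $\alpha>0$ and $\delta\ge e^{-z}$. The order of the error is optimal, and the result extends to varying coordination numbers. In particular, such packings with the isostatic value $z=2d$ and bounded $\Lambda$ have $p_c=1/(2d)+O(d^{-2})$, as the hypercubic lattice does, however disordered they are. This proves a high-dimensional form of the insensitivity to order that Ziff and Torquato inferred from simulations in three dimensions. We do not refine their three-dimensional numerical values.
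\end{abstract}

\maketitle

\section{Introduction}

A jammed packing of hard spheres defines a graph, in which two spheres are joined when they touch \cite{TS10}. If each sphere conducts with probability $p$, independently of the others, an infinite conducting cluster appears at the site threshold $\ps$. Making the contacts random instead gives the bond threshold $\pb$. These numbers govern conduction in mixed powders and the dissolution of compacted tablets. It is therefore useful to know which features of a packing determine them.

In three dimensions the thresholds are known from experiment and simulation. In 1974 Fitzpatrick, Malt and Spaepen \cite{FMS74} measured $\ps=0.27$, and in 1978 Ottavi et al.\ \cite{Ottavi78} measured about $0.30$. Powell \cite{Powell79} computed $0.310(5)$ in 1979. The most precise values we know are those of Ziff and Torquato \cite{ZT17}, who found $\ps=0.3116(3)$ and $\pb=0.2424(3)$ from three maximally random jammed (MRJ) samples. These packings have the isostatic mean coordination number $2d=6$, and both values are close to those of the simple cubic lattice. Ziff and Torquato took this as a sign that order matters little once the mean coordination number is fixed, and they asked how the thresholds vary from one packing to another.

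Exact asymptotic results are available for lattices. Kesten \cite{Kesten90} proved that both thresholds of $\mathbb Z^d$ are asymptotic to $1/(2d)$, and further terms were established by Hara and Slade \cite{HS95} for bonds and by Heydenreich and Matzke \cite{HM22} for sites. Other high-dimensional lattices have been studied by series and simulation \cite{TJ13,HC21}. For tangency graphs of circles of arbitrary radii, Peled \cite{Peled20} proved a universal lower bound.

There is also recent work on graphs without symmetry. On finite regular graphs, expansion hypotheses place the transition near the inverse degree \cite{DEKK,DKM26}. Christoph, Morawski and Wigderson \cite{CMW26} showed that on finite graphs, bond clusters of size comparable to the top eigenvalue $\lambda$ appear at $1/\lambda$. For infinite graphs, Hartarsky, Severo and Teixeira \cite{HST26} derived bond percolation from isoperimetric inequalities, which locates the threshold up to a constant factor. We know of no result that determines the thresholds of infinite disordered jammed packings, even to leading order.

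Our aim is to replace measurements on one protocol by theorems on whole classes of packings. Theorem~\ref{thm:all} gives an explicit bound in every dimension. Theorem~\ref{thm:main}, the main result, determines $1/\ps$ and $1/\pb$ at large coordination number, up to an additive error of optimal order. It shows that the insensitivity suggested in Ref.~\cite{ZT17} holds in high dimensions when the contacts of each sphere are spread over many directions. Without such a condition it is false.

These results do not add digits to the three-dimensional values. Theorem~\ref{thm:all} is numerically far weaker than simulation, and the constant in Theorem~\ref{thm:main} is too large to be useful at $d=3$.

Below we first develop the geometric and probabilistic tools. We then prove the two theorems, apply them to isostatic packings, and compare with lattices. The last section discusses what remains open.

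\section{Methods}

\subsection{Definitions}

A packing is a nonempty set $X\subset\mathbb R^d$, $d\ge2$, of centers at mutual distance at least 1. We identify a sphere with its center and write $x\sim y$ if $|x-y|=1$. Rattlers are discarded. The number of contacts of $x$ is $z(x)$, with minimum $k$ and maximum $\Delta$, and $B(a,\rho)$ is the closed ball of radius $\rho$ about $a$. A threshold is the infimum of the $p$ at which an infinite occupied cluster exists with positive probability. It is classical \cite{Grimmett99} that
\begin{equation}
\frac1{\Delta-1}\le\pb\le\ps .
\label{eq:classical}
\end{equation}

We describe a packing by three quantities. First, it has \emph{margin} $\delta\in(0,1]$ if
\begin{equation}
\max_{y\sim x}\,(y-x)\cdot u\ge\delta
\label{eq:margin}
\end{equation}
for all $x\in X$ and all unit vectors $u$. This is a uniform version of local jamming, and the backbone of every periodic jammed packing satisfies it for some $\delta>0$. It implies that $X$ is infinite and that $k\ge d+1$. We assume (\ref{eq:margin}) throughout and put $R=1/\delta$.

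Second, the packing has \emph{fabric bound} $\Lambda$ if
\begin{equation}
\sum_{y\sim x}\,[(y-x)\cdot u]^2\le\Lambda|u|^2
\label{eq:fabric}
\end{equation}
for all $x\in X$ and $u\in\mathbb R^d$. Then $\Lambda\ge1$, and taking the trace gives $\Delta\le\Lambda d$. For $\mathbb Z^d$ one may take $\Lambda=2$.

Third, given weights $\psi:X\to[1,K]$, the \emph{effective coordination numbers} are
\begin{equation}
\zeta_-=\inf_x\sum_{y\sim x}\frac{\psi(y)}{\psi(x)},\qquad
\zeta_+=\sup_x\sum_{y\sim x}\frac{\psi(y)}{\psi(x)} .
\end{equation}
For $\psi\equiv1$ these are $k$ and $\Delta$. Other weights allow a wide distribution of $z(x)$ to be averaged out.

\subsection{Geometry of the contact network}

The margin lets a path of contacts follow any curve.

\begin{lemma}\label{lem:steer}
Let $\Gamma$ be a polygonal curve of length $|\Gamma|$, and let $x\in X$ be within distance $R$ of its starting point. There is a path of contacts from $x$, with at most $\lceil 2R|\Gamma|\rceil$ steps, that stays within distance $R$ of $\Gamma$ and ends within distance $R$ of its endpoint.
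\end{lemma}

\begin{proof}
If $|x-a|=\rho\ge R$, then (\ref{eq:margin}) gives $y\sim x$ with
\[
|y-a|^2\le\rho^2-2\delta\rho+1\le(\rho-\delta/2)^2 .
\]
Move $a$ along $\Gamma$ in increments of at most $\delta/2$. After each increment, take one such step if the distance to $a$ exceeds $R$. This restores the distance to at most $R$.
\end{proof}

In particular, every ball of radius $R$ contains a center. The fabric bound and the hard cores together limit short loops.

\begin{lemma}\label{lem:common}
Two distinct spheres have at most $4\Lambda$ common neighbors.
\end{lemma}

\begin{proof}
Let $u=(x'-x)/|x'-x|$. A common neighbor $y$ of $x$ and $x'$ has $(y-x)\cdot u=|x'-x|/2\ge1/2$. Apply (\ref{eq:fabric}).
\end{proof}

Let $\partial S$ be the set of contacts between $S\subset X$ and its complement. We bound its size by counting extreme points of $S$, an idea familiar from the contact-set proof of the isoperimetric inequality \cite{Cabre08}.

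We use the Brascamp--Lieb inequality in Ball's form \cite{BL76,Ball89}. If unit vectors $u_i$ and numbers $c_i>0$ satisfy $\sum_i c_iu_iu_i^T=I$, then for integrable $f_i\ge0$,
\begin{equation}
\int_{\mathbb R^d}\prod_i f_i(u_i\cdot g)^{c_i}\,dg\le\prod_i\Big(\int_{\mathbb R}f_i\Big)^{c_i}.
\label{eq:BL}
\end{equation}

\begin{lemma}\label{lem:iso}
Every finite $S\subset X$ satisfies
\[
|\partial S|\ge\min\{k|S|/3,\;2^{k/(3\Lambda)}\}.
\]
\end{lemma}

\begin{proof}
Repeatedly delete a sphere that has at most $k/3$ neighbors in the current set. Each deletion lowers the number of boundary contacts by at least $k/3$. If nothing remains, then $|\partial S|\ge k|S|/3$. Otherwise we reach a nonempty set $S'$ with $|\partial S'|\le|\partial S|$, in which every sphere has more than $k/3$ neighbors.

Let $g$ be a standard Gaussian vector. A given $x\in S'$ can maximize $g\cdot x$ over $S'$ only if $g\cdot(y-x)\le0$ for all its neighbors $y\in S'$. Take these vectors $y-x$ as $u_i$, with $c_i=1/\Lambda$, and let $f_i$ be the standard normal density multiplied by the indicator of $(-\infty,0]$.

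By (\ref{eq:fabric}), the matrix $I-\sum_ic_iu_iu_i^T$ is positive semidefinite. Its spectral decomposition completes the family to a decomposition of $I$, and for the added vectors we use the full normal density. Then (\ref{eq:BL}) shows that $x$ is a maximizer with probability at most $2^{-k/(3\Lambda)}$.

Hence at least $2^{k/(3\Lambda)}$ different spheres are maximizers for some $g\ne0$. By (\ref{eq:margin}), each of them has a neighbor outside $S'$.
\end{proof}

We also need a local statement for sets that may be infinite. Call a sphere of $S$ \emph{exposed} if it has a neighbor outside $S$.

\begin{lemma}\label{lem:cut}
Let $m$ and $M$ be positive integers with
\begin{equation}
\Delta m\le\min\{kM/3,\;2^{k/(3\Lambda)}\},
\label{eq:mM}
\end{equation}
and put $\ell=9m^2R$. Suppose that $S\subset X$ does not meet $B(a,\ell)$, and that $w$ lies in a connected subset of $S$ with $M$ spheres. Then $B(a,|w-a|+\ell)$ contains at least $m$ exposed spheres of $S$.
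\end{lemma}

\begin{proof}
Let $E$ be the set of exposed spheres in this ball, and suppose that $|E|<m$. Let $S_0$ be the component of $w$ in $S$. If $S_0\subset B(w,\ell)$, then $S_0$ is finite and $|\partial S_0|\le\Delta|E|<\Delta m$. This contradicts Lemma~\ref{lem:iso}.

So $S_0$ contains a path from $w$ that leaves $B(w,\ell)$. Put $\sigma=3mR$, so that $\ell=3m\sigma$. Since steps have unit length, the path contains spheres $x_0,\dots,x_{m-1}$ with $3i\sigma\le|x_i-w|\le3i\sigma+1$. The $m$ balls $B(x_i,\sigma)$ are disjoint, so one of them, say $B(x,\sigma)$, misses $E$.

Choose a unit vector $e$ perpendicular to $a-x$. For $0\le i<m$, let $\Gamma_i$ run straight from $x$ to $x+3iRe$, and then straight to $a+3iRe$. The $R$-neighborhoods of the first legs lie in $B(x,\sigma)$. Those of the second legs are pairwise disjoint. Hence the $R$-neighborhood of some $\Gamma_i$ misses $E$.

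This neighborhood lies in $B(a,|x-a|+\sigma)$, and therefore in $B(a,|w-a|+\ell)$. The path from $x$ given by Lemma~\ref{lem:steer} thus meets no exposed sphere, so it never leaves $S$. But it ends in $B(a,\sigma)\subset B(a,\ell)$, a contradiction.
\end{proof}

\subsection{Growth of large clusters}
\label{sec:growth}

Fix $\alpha\in(0,1)$ and $K\ge1$, write $z=\zeta_-$, and assume that $\Lambda\le z^{1-\alpha}$. ``For large $z$'' means that $z$ exceeds a number depending only on $\alpha$, $K$ and the other fixed constants, and not on $d$ or the packing. The definition of $\zeta_-$ gives $k\ge z/K$ and $z\ge(d+1)/K$. Together with $\Delta\le\Lambda d$, this gives for large $z$
\begin{equation}
k\ge z/K,\qquad d\le Kz,\qquad\Delta\le z^2 .
\label{eq:sizes}
\end{equation}

We find long occupied paths by estimating the overlap of two random paths, as was done for oriented percolation by Cox and Durrett \cite{CD83}, following Kesten. Our paths come from a walk $Y_0,Y_1,\dots$ with a fixed memory $h\ge1$. A neighbor $y$ of $Y_t$ is \emph{allowed} if it neither equals nor touches any of the preceding $h$ positions $Y_{t-1},\dots,Y_{t-h}$ (or all preceding positions, if $t<h$). The walk moves to an allowed neighbor with probability proportional to $\psi(y)$.

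By construction $Y_t$ differs from those positions, so Lemma~\ref{lem:common} shows that each of them forbids at most $4\Lambda+1\le5\Lambda$ neighbors. The allowed weight is therefore at least $z_1\psi(Y_t)$, where
\[
z_1=z-5hK\Lambda\ge z/2
\]
for large $z$. A step to $y$ has probability at most $\psi(y)/[z_1\psi(Y_t)]$. These ratios telescope, so given any past,
\begin{equation}
\mathbb P(\text{a prescribed sequence of $j$ steps})\le Kz_1^{-j}.
\label{eq:steps}
\end{equation}

\begin{lemma}\label{lem:spread}
For $b>0$ and $\rho\ge0$ there is a positive integer $\tau(b,\rho)$, depending otherwise only on $\alpha$, with the following property. For any fixed $h$ and large $z$,
\[
\mathbb P\big(Y_t\in B(y,\rho)\mid Y_0,\dots,Y_s\big)\le z^{-b}
\]
for all $y\in\mathbb R^d$ and all $t-s\ge\tau(b,\rho)$.
\end{lemma}

\begin{proof}
Let $j_0=\lfloor b/\alpha\rfloor+1$, and choose $\tau$ so that
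\[
(\tau-j_0)/2-2j_0(\rho+j_0)>\rho^2 .
\]
By conditioning on the walk up to time $t-\tau$, we may assume that $t-s=\tau$. Call a step from $x$ to $x'$ \emph{inward} if $(x'-x)\cdot(x-y)\le-1/4$. Any other step increases the squared distance to $y$ by at least $1/2$.

Suppose that $Y_t\in B(y,\rho)$ and that $j$ of the $\tau$ steps are inward. Only inward steps reduce the distance, each by at most 1, so $Y_s,\dots,Y_t$ all lie in $B(y,\rho+j)$. Each inward step therefore reduces the squared distance by at most $2(\rho+j)$. It follows that
\[
\rho^2\ge(\tau-j)/2-2j(\rho+j),
\]
which forces $j>j_0$.

By (\ref{eq:fabric}), a sphere in $B(y,\rho+\tau)$ has at most $16\Lambda(\rho+\tau)^2$ inward steps available. By (\ref{eq:steps}), the walk takes one of them with conditional probability at most $32K(\rho+\tau)^2z^{-\alpha}$. Summing over the times of $j_0$ such steps bounds the required probability by
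\[
2^\tau\big[32K(\rho+\tau)^2z^{-\alpha}\big]^{j_0}.
\]
This is at most $z^{-b}$ for large $z$, since $\alpha j_0>b$.
\end{proof}

We next use Janson's inequality in weighted form \cite{Janson90,RW15}. Let sites be occupied independently, let $\chi_i$ indicate that a finite set $\gamma_i$ is fully occupied, and let $Z=\sum_ic_i\chi_i$ be a finite sum with $c_i\ge0$. Then
\begin{equation}
\mathbb P(Z=0)\le\exp\!\big[-(\mathbb EZ)^2/(2D)\big].
\label{eq:janson}
\end{equation}
Here $D$ is the sum of $c_ic_j\mathbb E(\chi_i\chi_j)$ over ordered pairs with $\gamma_i\cap\gamma_j\ne\emptyset$, including $i=j$.

Put $r=\tau(7,0)$. It is essential below that $r$ does not depend on the exponent $A$.

\begin{lemma}\label{lem:seed}
For every $A\ge1$ there is a constant $C_1=C_1(\alpha,K,A)$ such that the following holds for large $z$. Let $M=\lceil z^A\rceil$, and occupy spheres with probability $p_0=1/(z-C_1\Lambda)$. For each $v\in X$, with probability at least $1-e^{-z^4}$, some sphere within $r$ steps of $v$ lies in an occupied cluster of at least $M$ spheres.
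\end{lemma}

\begin{proof}
Choose, in this order,
\[
b=2A+8,\quad n=\max\{r,\tau(b,0)\},\quad h=\tau(b,2n).
\]
Let $T=r+M-1$, so that $(T+1)^2z^{-b}\le z^{-7}$ for large $z$. Let $\mu$ be the law of $(Y_0,\dots,Y_T)$ with $Y_0=v$ and memory $h$.

Call a trajectory \emph{tame} if $|Y_s-Y_t|>2n$ whenever $|s-t|\ge h$. By Lemma~\ref{lem:spread}, this has probability at least $1-z^{-7}\ge1/2$. The memory rule and tameness together show that the spheres of a tame trajectory are distinct and that only consecutive ones touch. Also, any ball of radius $n$ contains at most $h$ of them.

For a trajectory $\gamma$, let $\gamma^+$ be the set of its last $M$ spheres, and define
\[
Z=\sum_{\gamma\ \mathrm{tame}}\mu(\gamma)\,p_0^{-M}\,\mathbf 1\{\gamma^+\text{ is occupied}\}.
\]
Then $\mathbb EZ\ge1/2$, and $Z>0$ implies the event in the lemma. Moreover, $D$ is at most the maximum over tame $\gamma$ of
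\begin{equation}
\mathbb E_\mu\big[p_0^{-\nu}\,\mathbf 1\{\nu>0\}\big],
\label{eq:overlap}
\end{equation}
where $\nu$ is the number of times $t\in[r,T]$ with $Y_t\in\gamma^+$. Fix a tame $\gamma$ and split these times into maximal runs of consecutive integers. We make three estimates.

\emph{Continuing a run.} Only consecutive spheres of $\gamma$ touch, and the walk never steps straight back. During a run it therefore follows $\gamma$ in one of two directions. Put $z_2=1/p_0$, which we will take less than $z_1$. By (\ref{eq:steps}), given the first sphere of a run, the sum over its direction and its length $j$, weighted by $p_0^{-j}$, is at most
\begin{equation}
W=\sum_{j\ge1}2Kz_1^{-(j-1)}z_2^{\,j}\le\frac{2Kz^2}{z_1-z_2}.
\label{eq:W}
\end{equation}

\emph{Starting the first run.} For $r\le t<n$, the walk is in $B(v,n)$. This ball contains at most $h$ spheres of $\gamma$, and $Y_t$ equals each of them with probability at most $z^{-7}$. For $t\ge n$, each sphere of $\gamma$ has probability at most $z^{-b}$. Hence
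\begin{equation}
\sum_{t=r}^T\mathbb P(Y_t\in\gamma^+)\le I_0=(nh+1)z^{-7}.
\end{equation}

\emph{Starting a later run.} If a run ends at time $s$, the next starts at some $t\ge s+2$. Since $Y_t\ne Y_{t-2}$, Lemma~\ref{lem:common} and (\ref{eq:steps}) show that, given the past up to $t-2$, the walk is at any prescribed sphere at time $t$ with probability at most $4\Lambda Kz_1^{-2}\le16K\Lambda z^{-2}$. For $t-s<n$ only the spheres of $\gamma$ in $B(Y_s,n)$ can be reached, and there are at most $h$ of these. The times with $t-s\ge n$ contribute at most $z^{-7}$ in total. Hence
\begin{equation}
\sum_{t=s+2}^T\mathbb P(Y_t\in\gamma^+\mid Y_0,\dots,Y_s)\le I_1=\frac{17Knh\Lambda}{z^2}.
\end{equation}

Now bound (\ref{eq:overlap}) by summing over the number of runs and over their starting times, directions and lengths. Taking conditional expectations from the last run back to the first gives
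\[
D\le I_0W\sum_{i\ge0}(I_1W)^i .
\]
Set $C_1=5hK+68K^2nh$, so that $z_1-z_2=68K^2nh\Lambda$. Then $I_1W\le1/2$ and $W\le z^2$, whence $D\le2(nh+1)z^{-5}$. By (\ref{eq:janson}),
\[
\mathbb P(Z=0)\le\exp\!\big[-z^5/(16(nh+1))\big]\le e^{-z^4}
\]
for large $z$.
\end{proof}

\section{Results}

\subsection{Jammed packings in any dimension}

\begin{theorem}\label{thm:all}
Every packing of identical spheres in $\mathbb R^d$, $d\ge2$, with margin $\delta$ satisfies
\[
\pb\le\ps\le1-\delta^2/100 .
\]
\end{theorem}

\begin{proof}
Put $L=5R/2$. For $c\in2L\mathbb Z^2\times\{0\}^{d-2}$, define the cell
\[
Q_c=\{x:\ c_i-L\le x_i<c_i+L,\ i=1,2\}.
\]
An \emph{entrance} to $Q_c$ from an adjacent cell $Q_{c'}$ is a sphere of $Q_c$ within distance 1 of their common face and within distance $R$ of the line through $c'$ and $c$.

Given an entrance $x$, let $e$ be the unit vector pointing from $c'$ to $c$. Apply Lemma~\ref{lem:steer} to the segment from $x+Re$ to $c$, whose length is at most $(9/4+1)^{1/2}R<1.81R$. Every point $y$ within $R$ of this segment has $(y-x)\cdot e\ge0$ and $(y-c)\cdot e\le R$, and is within $2R$ of the line. So the path stays in $Q_c$. It has at most $3.62R^2+1$ steps and ends at a sphere $x^*\in B(c,R)$.

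For each of the other three adjacent cells, apply Lemma~\ref{lem:steer} from $x^*$ to the segment that leaves $c$ toward that cell's center and has length $(\lfloor7R^2\rfloor+1)/(2R)$. This length exceeds $L+R$, so the path leaves $Q_c$. Its first sphere outside $Q_c$ is an entrance to the adjacent cell, and we stop there. Before that it uses at most $7R^2$ spheres besides $x^*$.

The four paths use at most $24.62R^2+2\le27R^2$ spheres of $Q_c$. Declare the cell a \emph{success} if all of these are occupied. For $p=1-\delta^2/100$, this has probability at least $0.73$.

Start from a sphere within $R$ of one cell's center, with exit paths to all four adjacent cells. With positive probability this first cell is a success. Then repeatedly examine an unexamined cell adjacent to a success, using the entrance that the success supplies. No sphere of the new cell has been inspected before, so its conditional probability of success is at least $0.73$.

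An exploration of $\mathbb Z^2$ whose conditional success probabilities are bounded below by a number exceeding $\ps(\mathbb Z^2)$ continues forever with positive probability \cite[Lemma~1]{GM90}. Wierman \cite{Wierman95} proved that $\ps(\mathbb Z^2)\le0.679492$. The paths in the successful cells all belong to one occupied cluster, which is then infinite.
\end{proof}

For $d=3$ we have $\Delta\le12$, so both thresholds lie in $[1/11,\,1-\delta^2/100]$, whatever the density or the method of preparation.

\subsection{Large coordination number}

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$ and $K\ge1$ there is a constant $C=C(\alpha,K)$ with the following property. Let a packing of identical spheres in $\mathbb R^d$, $d\ge2$, have margin $\delta$, fabric bound $\Lambda$ and weights $\psi:X\to[1,K]$. If $\Lambda\le\zeta_-^{1-\alpha}$ and $\delta\ge e^{-\zeta_-}$, then
\begin{equation}
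\zeta_--C\Lambda\;\le\;\frac1{\ps}\;\le\;\frac1{\pb}\;\le\;\zeta_+ .
\label{eq:main}
\end{equation}
\end{theorem}

Lemma~\ref{lem:seed} supplies large clusters almost everywhere, and it remains to connect them. We do this by sprinkling a few extra occupied spheres, a device due to Ajtai, Koml\'os and Szemer\'edi \cite{AKS82}. The sprinkling is done in rounds, each of which halves the number of clusters, as in Bor\r{u}vka's algorithm \cite{Boruvka}.

\begin{proof}
There are at most $K\zeta_+^j$ walks of $j$ steps from any sphere, so $\pb\ge1/\zeta_+$. The middle inequality is (\ref{eq:classical}). For the first inequality we may assume that $z=\zeta_-$ is large, since bounded $z$ is covered by increasing $C$. We may also take $\delta=e^{-z}$.

\emph{Parameters.} With $r$ as in Sec.~\ref{sec:growth}, put
\begin{gather*}
m=\lceil z^{16r+22}\rceil,\quad A=16r+24,\quad M=\lceil z^A\rceil,\\
\ell=9m^2R,\quad H=e^{2z},\quad J=\lceil z^3\rceil .
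\end{gather*}
For large $z$, Eq.~(\ref{eq:sizes}) and $k/\Lambda\ge z^\alpha/K$ give (\ref{eq:mM}). We also have
\[
J(\ell+r+1)\le H,\qquad M+r\le H .
\]
By comparing volumes, a ball of radius $5H$ contains at most $(10H+1)^d$ centers. Since $d\le Kz$, this is less than $2^J$.

Let $\omega_0$ be a site configuration at the density $p_0$ of Lemma~\ref{lem:seed}. Form $\omega_{j+1}$ from $\omega_j$ by adding an independent layer of density $z^{-6}$. Then $\omega_J$ is site percolation with density at most
\[
p_0+Jz^{-6}\le\frac1{z-(C_1+1)\Lambda}.
\]
It suffices to show that $\omega_J$ percolates.

\emph{Good points.} A \emph{seed} is a sphere whose $\omega_0$-cluster has at least $M$ spheres. Call $a\in\mathbb R^d$ \emph{good} if
\begin{enumerate}
\item[(i)] every sphere in $B(a,4H)$ is within $r$ steps of a seed;
\item[(ii)] every seed in $B(a,2H)$ is joined to a seed in $B(a,H)$ by an $\omega_J$-occupied path inside $B(a,5H)$.
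\end{enumerate}
Whether a sphere is a seed is decided within distance $M$ of it. So goodness depends only on the layers inside $B(a,5H)$. By Lemma~\ref{lem:seed}, (i) fails with probability at most $2^Je^{-z^4}$.

Condition on an $\omega_0$ that satisfies (i). For each sphere $v\in B(a,4H)$, let $\pi(v)$ be a seed at the smallest number of steps from $v$. Thus $\pi(v)=v$ for seeds.

A \emph{$j$-cluster} is a cluster of $\omega_j$ restricted to $B(a,5H)$. It is \emph{stranded} if it contains no seed in $B(a,H)$. For $0\le j\le J$ put
\[
\rho_j=3H-j(\ell+r+1)\ge2H,
\]
and let $N_j$ be the number of stranded $j$-clusters that have a seed in $B(a,\rho_j)$. Then $N_0<2^J$, and $N_J=0$ implies (ii).

\emph{One round.} Condition on the layers up to $j<J$. Let $\mathcal C$ be a stranded $j$-cluster with a seed $w\in B(a,\rho_{j+1})$, and put
\[
S=\{v\in X\cap B(a,4H):\ \pi(v)\in\mathcal C\}.
\]
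The seed $w$ lies in a connected set of $M$ seeds, all of which belong to $S$. Since $\mathcal C$ is stranded, $S$ misses $B(a,H-r)$, and hence $B(a,\ell)$. Lemma~\ref{lem:cut} gives $m$ spheres $v\in S\cap B(a,\rho_{j+1}+\ell)$, each with a neighbor $v'\notin S$.

Each such $v'$ lies in $B(a,4H)$. So $\pi(v')$ is a seed outside $\mathcal C$, and it lies in $B(a,\rho_j)$. Join $\pi(v)$ to $\pi(v')$ by a path through $v$ and $v'$. This \emph{bridge} has at most $2r+2$ spheres, all within $r+1$ steps of $v$.

At most $\Delta^{2r+3}\le z^{4r+6}$ spheres lie within $2r+2$ steps of any given sphere. We can therefore select at least $z^{12r+16}$ disjoint bridges. The next layer occupies each of them completely with probability at least $z^{-12r-12}$, independently of the others. The probability that it occupies none of them is at most $e^{-z^4}$.

Except with probability $2^Je^{-z^4}$, then, every such $\mathcal C$ merges with another $j$-cluster that has a seed in $B(a,\rho_j)$. In that case, each cluster counted by $N_{j+1}$ contains at least two $j$-clusters with seeds in $B(a,\rho_j)$. Both are stranded, being subsets of a stranded cluster. Hence $N_{j+1}\le N_j/2$.

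If this happens in all $J$ rounds, then $N_J=0$. We conclude that
\begin{equation}
\mathbb P(a\text{ is not good})\le(J+1)2^Je^{-z^4},
\label{eq:bad}
\end{equation}
which tends to zero as $z\to\infty$.

\emph{Passing to infinity.} Consider the points $a\in H\mathbb Z^2\times\{0\}^{d-2}$. The goodness variables of two sets of these points are independent if the sets are more than ten lattice spacings apart. A field on $\mathbb Z^2$ with a fixed range of dependence, and with marginals close enough to 1, dominates supercritical independent site percolation \cite{LSS97}. By (\ref{eq:bad}), for large $z$ there is almost surely an infinite self-avoiding nearest-neighbor path $a_0,a_1,\dots$ of good points.

The ball $B(a_0,R)$ contains a sphere, so by (i) the ball $B(a_0,H)$ contains a seed. Since $B(a_i,H)\subset B(a_{i+1},2H)$, property (ii) joins this seed successively to seeds in every $B(a_i,H)$. Its $\omega_J$-cluster is therefore infinite.
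\end{proof}

\subsection{Isostatic and periodic packings}

Taking $\psi\equiv1$ gives the following.

\begin{corollary}\label{cor:iso}
Suppose that every sphere has $2d$ contacts, that $\delta\ge e^{-2d}$, and that $\Lambda\le\Lambda_0$ for a constant $\Lambda_0$. Then, uniformly over all such packings, both thresholds equal
\[
\frac1{2d}+O(d^{-2})\qquad(d\to\infty).
\]
If all contact numbers are $2d+o(d)$ instead, and $\delta\ge e^{-d}$, both thresholds are $(1+o(1))/(2d)$.
\end{corollary}

For a packing fraction $f$, the critical volume fraction $f\ps$ of Scher and Zallen \cite{SZ70} is then asymptotic to $f/(2d)$.

Simulations use periodic packings with many spheres in the cell and a wide range of contact numbers. For these, let $\mathsf A_{ij}$ be the number of images of sphere $j$ that touch sphere $i$. Suppose that the symmetric matrix $\mathsf A$ is irreducible, with top eigenvalue $\lambda$. Its positive eigenvector, used as $\psi$, gives $\zeta_-=\zeta_+=\lambda$.

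\begin{corollary}\label{cor:periodic}
Suppose that the entries of this eigenvector differ by a factor of at most $K$, that $\Lambda\le\lambda^{1-\alpha}$, and that $\delta\ge e^{-\lambda}$. Then both thresholds satisfy
\[
\lambda-C\Lambda\le1/p_c\le\lambda ,
\]
with $C=C(\alpha,K)$ independent of the size of the cell.
\end{corollary}

Applying $\mathsf A$ to the constant vector shows that $\lambda^2\ge\bar z^2+\operatorname{Var}z$, where $\bar z$ is the mean contact number. Under the hypotheses of the corollary, therefore,
\begin{equation}
1/p_c\ge(\bar z^2+\operatorname{Var}z)^{1/2}-C\Lambda .
\end{equation}
Once the right side exceeds $\bar z-1$, both thresholds lie below those of every packing with constant coordination number $\bar z$, by (\ref{eq:classical}). This is a rigorous version of the tendency, noted in Ref.~\cite{ZT17}, for a spread in coordination number to lower the threshold.

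Corollary~\ref{cor:iso} includes aperiodic networks. Place unit-diameter disks at the vertices of the planar tiling $(3.4.6.4)$. Each hexagon, with its adjoining squares and triangles, fills a regular dodecagon. In a family of pairwise disjoint dodecagons, rotate a random selection by $30^\circ$. Every disk still has four contacts, with angular gaps of at most $120^\circ$, so the margin is $1/2$.

Now take the Cartesian product of $d/2$ such packings, for even $d$. Two points of the product touch exactly when they touch in one factor and coincide in the others. The product thus has $z=2d$, fabric bound $4$ and margin $(2d)^{-1/2}$.

\subsection{Comparison with lattices}

The error term in (\ref{eq:main}) has the right order. To see this we use the $q$-dimensional kagom\'e packing \cite{TJ13}. After rescaling by $1/\sqrt2$, it consists of the points $y\in\mathbb Z^{q+1}$ with coordinate sum 1 and exactly one odd coordinate.

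If $y_i$ is the odd coordinate, the contact vectors at $y$ are $\pm(e_j-e_i)/\sqrt2$ for $j\ne i$. Each choice of sign gives $q$ neighbors that all touch one another. The fabric tensor is $\sum_{j\ne i}(e_j-e_i)(e_j-e_i)^T$, and its eigenvalues on the hyperplane of the packing lie between $1$ and $q+1$, the latter being attained.

For $q$ dividing $d$, take the product of $d/q$ copies. It has $z=2d$ and $\Lambda=q+1$. Its contacts come in opposite pairs and its fabric tensor is at least the identity, so it has margin $(2d)^{-1/2}$.

An infinite cluster contains an infinite path in which only consecutive spheres touch. Such a path cannot take two successive steps inside one group of $q+1$ mutually touching spheres. It therefore has at most $2d-q$ choices at each step after the first, and $\ps\ge1/(2d-q)$. Combining this with Theorem~\ref{thm:main}, for $q+1\le(2d)^{1-\alpha}$ we obtain
\begin{equation}
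\Lambda-1\;\le\;z-\frac1{\ps}\;\le\;C\Lambda .
\end{equation}
So the term $C\Lambda$ in (\ref{eq:main}) cannot be replaced by $o(\Lambda)$.

For $q=d$ the same count gives $\ps\ge1/d$, about twice the hypercubic value at the same coordination number. This exception was already noted in Ref.~\cite{TJ13}. It shows that the fabric hypothesis cannot simply be dropped.

Table~\ref{tab:summary} lists further consequences of Theorem~\ref{thm:main}. The contact vectors of the $d$-dimensional diamond packing form a regular simplex, and those of $D_d$ are $(\pm e_i\pm e_j)/\sqrt2$. In both cases the fabric tensor is $z/d$ times the identity. The last row follows because site percolation on the kagom\'e packing is bond percolation on the diamond packing \cite{TJ13}.

\begin{table*}[t]
\caption{Inverse thresholds of jammed packings as $d\to\infty$. The hypercubic values are known \cite{HS95,HM22}, and the remaining entries follow from Theorem~\ref{thm:main} and the comparisons in the text.}
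\begin{tabular}{|l|l|l|l|l|l|}
\hline
Packing & $z$ & $\Lambda$ & margin & $1/\ps$ & $1/\pb$\\ \hline
hypercubic & $2d$ & $2$ & $d^{-1/2}$ & $2d-O(1)$ & $2d-O(1)$\\
any packing in Corollary~\ref{cor:iso} & $2d$ & $O(1)$ & $e^{-2d}$ & $2d-O(1)$ & $2d-O(1)$\\
diamond & $d+1$ & $1+1/d$ & $1/d$ & $d-O(1)$ & $d-O(1)$\\
$D_d$ & $2d(d-1)$ & $2(d-1)$ & $d^{-1/2}$ & $2d^2-O(d)$ & $2d^2-O(d)$\\
kagom\'e products, $q\le\sqrt d$ & $2d$ & $q+1$ & $(2d)^{-1/2}$ & $2d-\Theta(q)$ & $2d-O(q)$\\
kagom\'e & $2d$ & $d+1$ & $(2d)^{-1/2}$ & $d-O(1)$ & ---\\ \hline
\end{tabular}
\label{tab:summary}
\end{table*}

\section{Conclusions}

Uniform local jamming keeps both thresholds away from 1 in every dimension $d\ge2$. At large coordination number, and with a fabric bound, the effective coordination number fixes both inverse thresholds to within $O(\Lambda)$. Long-range order and density play no role at this accuracy. An isostatic packing satisfying Corollary~\ref{cor:iso} thus agrees with the hypercubic lattice to leading order, which is a high-dimensional counterpart of the near agreement found in Ref.~\cite{ZT17}. Nothing here implies that the three-dimensional site thresholds coincide exactly.

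Our hypotheses are uniform over the spheres, and we have not proved that MRJ packings satisfy them. As a heuristic only, $2d$ independent random directions have a fabric bound tending to $(1+\sqrt2)^2\approx5.8$ \cite{Geman80}, which suggests that typical spheres do. An infinite random packing will presumably also contain rare spheres that do not. For the upper bounds on the thresholds, it is enough that the hypotheses hold for a subset of the spheres, with the contacts among them. A lower bound that tolerates rare highly coordinated spheres would need information on how those spheres are arranged.

It would also be interesting to find the best power of $\delta$ in Theorem~\ref{thm:all}, and to identify the $O(\Lambda)$ correction in Theorem~\ref{thm:main} in terms of the short loops of the contact network.

\end{document}
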